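\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\V{\mathcal{V}}
\def\vr{\varphi}
\def\po{\partial}
\def\Re{\operatorname{Re}}
\def\git{/\!\!/}

\begin{document}
\title{Holomorphic flows with a sink on Stein analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $V$ be a reduced complex space and $Z$ a holomorphic vector field on $V$ whose flow $\vr_t$ is defined for all real $t$. We call $\vr$ a \emph{holomorphic $\R$-action}. Holomorphic actions of $\C$ and of $\C^*$ restrict to such actions. A fixed point $p$ is a \emph{sink} if $\vr_t\to p$ uniformly on a neighborhood of $p$ as $t\to+\infty$. At a smooth point this means that the eigenvalues of $Z$ have negative real parts. The \emph{attraction basin} of a sink is the invariant open set
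$$
B_p=\{x\in V:\ \vr_t(x)\to p \text{ as } t\to+\infty\}.
$$
A \emph{good action} on $\C^N$ is a $\C^*$-action $\sigma_Q(\tau,z)=(\tau^{q_1}z_1,\dots,\tau^{q_N}z_N)$ with positive integer weights.

In \cite{CMS} Camacho, Movasati and Sc\'ardua proved that a normal Stein surface with a $\C^*$-action having a dicritical singularity is an affine algebraic surface with a good action. For $\C^*$-actions the corresponding statement in any dimension follows from the work of Snow \cite{Snow}; see also \cite{CS,LS}. All these results use the periodicity of the flow.

Less is known for flows that are not periodic. Guillot \cite{Gu} determined which surface singularities can be isolated zeros of complete vector fields on Stein surfaces. Ito, Sc\'ardua and Yamagishi \cite{ISY} studied complete vector fields with a singularity in the Poincar\'e domain on smooth Stein surfaces with $H^2(V,\mathbb Z)=0$. They identified the basin with $\C^2$, and showed that it is the whole surface when the singularity is dicritical. For the other singularities global attraction remains a hypothesis in \cite{ISY}, as it does in the recent linearization theorems of Chatterjee and Gorai \cite{CG}. We show that on surfaces it is automatic. Neither periodicity, nor normality, nor any condition on the eigenvalues or the topology is required.

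\begin{Theorem}\label{main}
Let $V$ be an irreducible Stein space of dimension two and $\vr$ a holomorphic $\R$-action on $V$ with a sink $p$. Then $B_p=V$. There are an embedding $h:V\to\C^N$ onto an algebraic subvariety $\V$, a good action $\sigma_Q$ preserving $\V$, and a matrix $A$ commuting with $\sigma_Q$, whose eigenvalues have negative real parts, such that
$$
h(\vr_t(x))=e^{tA}h(x),\qquad x\in V,\ t\in\R.
$$
The same holds if the assumption that $V$ is Stein is replaced by the weaker condition
\begin{itemize}
\item[{\rm (P)}] $V$ carries a continuous plurisubharmonic function with a strict local minimum at $p$.
\end{itemize}
\end{Theorem}

Condition (P) is also necessary, as the function $\|h\|^2$ shows. The main theorem of \cite{CMS} is the periodic case of Theorem \ref{main} (Remark \ref{dicritical}). The group $\R$ cannot be replaced by $\mathbb Z$, because the attracting basin of an automorphism of $\C^2$ may be a proper Fatou--Bieberbach domain \cite{RR}.

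\begin{Corollary}\label{smooth}
Let $Z$ be a complete holomorphic vector field on a connected smooth Stein surface $V$. Suppose that $Z$ has a zero with nonzero eigenvalues $\lambda_1,\lambda_2$ such that $\lambda_1/\lambda_2\notin\R_-$. Then there is a biholomorphism $V\to\C^2$ taking $Z$ to
$$
\lambda_1x\,\po_x+\lambda_2y\,\po_y\qquad\text{or}\qquad
\lambda x\,\po_x+(k\lambda y+x^k)\,\po_y\quad(k\ge1).
$$
In particular $Z$ has no other zero.
\end{Corollary}

Buzzard and Forn{\ae}ss \cite{BF} showed that a generic automorphism of $\C^2$ is not the time-one map of a flow. Theorem \ref{main} gives a dynamical obstruction.

\begin{Corollary}\label{timeone}
If an automorphism of $\C^2$ has an attracting fixed point whose basin is not $\C^2$, then it is not the time-one map of a holomorphic $\R$-action.
\end{Corollary}

Theorem \ref{main} comes from a result that needs no convexity assumption on $V$. Denote by $V^*$ the set of smooth points of $V$ at which $Z\neq0$.

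\begin{Theorem}\label{polar}
Let $V$ be an irreducible complex space of dimension two and $\vr$ a holomorphic $\R$-action on $V$ with a sink $p$. Then $V^*\setminus B_p$ is locally pluripolar. In particular $B_p$ is dense and $p$ is the only sink.
\end{Theorem}

In higher dimension we obtain the following.

\begin{Theorem}\label{higher}
Let $V$ be an irreducible Stein space of any dimension and $\vr$ a holomorphic $\R$-action on $V$ with a sink $p$. Suppose that $\vr$ commutes with a holomorphic action of a connected complex reductive group $G$, and that the categorical quotient $V\git G$ has dimension at most two. Then the conclusions of Theorem \ref{main} hold.
\end{Theorem}

This applies, for instance, to flows on Stein threefolds commuting with a nontrivial $\C^*$-action. We have not been able to decide whether Theorem \ref{main} holds for all irreducible Stein spaces of dimension at least three. Theorem \ref{polar} is false in dimension three (Remark \ref{example}), so that question requires a further idea.

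The proof is organized as follows. In \S\ref{basin} we identify $B_p$ with an algebraic cone carrying a linear flow. In \S\ref{potentials} we average a logarithmic potential on the cone along the flow, over a disc of radius $T$. Its Laplacian along the orbits becomes $O(1/T)$, while the volume it defines between two levels does not change. In \S\ref{complement} we restrict these potentials to a flow box of $V$. The part of the box lying in $B_p$ cannot have more volume than the cone, and in dimension two this gives a quadratic bound for a transverse Dirichlet integral. The classical argument that quadratic growth implies parabolicity then shows that the complement of $B_p$ has zero transverse capacity. The use of transverse capacity in the study of holomorphic flows goes back to Suzuki \cite{Su}. In \S\ref{proofs} the maximum principle removes the exceptional set.

\section{The linear model of the basin}\label{basin}

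The result of this section holds in every dimension and is essentially known. See \cite[Theorem 1]{ISY} for smooth surfaces, and Favre--Ruggiero \cite{FR} and Morvan \cite{Mo} for singular germs with a contracting automorphism. We prove the form that we need.

\begin{Proposition}\label{model}
Let $p$ be a sink of a holomorphic $\R$-action $\vr$ on a reduced complex space $V$. There are an algebraic subvariety $\V\subset\C^N$, a good action $\sigma_Q$ preserving $\V$, a matrix $A$ commuting with $\sigma_Q$ whose eigenvalues have negative real parts, and a biholomorphism $h:B_p\to\V$ with $h\circ\vr_t=e^{tA}\circ h$. In particular $Z|_{B_p}$ is complete in complex time.
\end{Proposition}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{V,p}$. If $f\in\mathfrak m$, then $f\circ\vr_t\to0$ uniformly near $p$. On a reduced space, jets are continuous for locally uniform convergence \cite[Ch.~V, \S6]{GR}. Hence $\vr_t^*\to0$ on $\mathfrak m/\mathfrak m^2$, and the eigenvalues $\lambda_1,\dots,\lambda_n$ of $Z$ on this space have negative real parts.

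Embed $(V,p)$ in $(\C^n,0)$, with ideal $I$. Extend $Z$ to a germ of vector field $\tilde Z$ on $\C^n$. It satisfies $\tilde Z(I)\subset I$ and has eigenvalues $\lambda_j$. By the Poincar\'e--Dulac theorem \cite{Ar} we may assume that $\tilde Z$ is a finite combination of resonant monomials $z^\alpha\po_{z_j}$, $\langle\alpha,\lambda\rangle=\lambda_j$. Let $P_\beta$ be the span of the monomials $z^\alpha$ with $\langle\alpha,\lambda\rangle=\beta$. It has finite dimension, it is preserved by $\tilde Z$, and $\tilde Z-\beta$ is nilpotent on it.

Let $\mathfrak n$ be the maximal ideal of $\mathcal O_{\C^n,0}$. The image of $I$ in $\mathcal O_{\C^n,0}/\mathfrak n^k$ is invariant under $\tilde Z$, so it is the sum of its intersections with the generalized eigenspaces. Thus the component in $P_\beta$ of any element of $I$ belongs to $I+\mathfrak n^k$ for every $k$. By Krull's intersection theorem these components lie in $I$, and they generate $I$. Let $Y\subset\C^n$ be the common zero set of the spaces $I\cap P_\beta$. It is algebraic, it is invariant under the complete flow of $\tilde Z$, and its germ at $0$ is $(V,p)$.

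Approximating $-\Re$ and clearing denominators, we find a $\mathbb Q$-linear form $\ell$ on the $\mathbb Q$-span of the $\lambda_j$ such that each $\ell(\lambda_j)$ is a positive integer. Give $z_j$ the weight $\ell(\lambda_j)$. The elements of $P_\beta$ are then homogeneous of degree $\ell(\beta)$. The resulting $\C^*$-action therefore preserves $Y$ and commutes with $\tilde Z$.

Now embed $\C^n$ in $\C^N$ by all the monomials belonging to $P_{\lambda_1},\dots,P_{\lambda_n}$, which include the coordinates. The field $\tilde Z$ becomes the restriction of a linear field $z\mapsto Az$, whose eigenvalues are among the $\lambda_j$. The $\C^*$-action becomes the restriction of a good action commuting with $A$. Let $\V$ be the image of $Y$, and $\iota:(V,p)\to(\V,0)$ the resulting isomorphism of germs. For $x\in B_p$ put $h(x)=e^{-tA}\iota(\vr_t(x))$ with $t$ large. This does not depend on $t$. It defines a holomorphic conjugacy with holomorphic inverse $z\mapsto\vr_{-t}(\iota^{-1}(e^{tA}z))$.
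\end{proof}

\section{Potentials on the linear model}\label{potentials}

We keep the notation of Proposition \ref{model}, and write $Z$ also for the linear field $z\mapsto Az$, acting on functions as a $(1,0)$-derivative. A smooth real function $v$ on $\C^N\setminus\{0\}$ will be called \emph{homogeneous} if
$$
v(\sigma_Q(\tau,z))=v(z)+\log|\tau|.
$$
Such a function tends to $-\infty$ at the origin and to $+\infty$ at infinity. The function $Zv$ is invariant under $\sigma_Q$, hence bounded.

\subsection{Averaging along the flow}

\begin{Lemma}\label{average}
There are homogeneous plurisubharmonic functions $u$ and $u_T$, $T\ge1$, and constants $c>0$ and $C\ge1$ independent of $T$, such that
\begin{equation}\label{three}
|u_T-u|\le CT,\qquad |Zu_T|\ge c,\qquad 0\le \bar ZZu_T\le \frac CT .
\end{equation}
\end{Lemma}

\begin{proof}
Write $z=\sum_q z_q$ according to the weight spaces of $\sigma_Q$. Each weight space is preserved by $A$. It has a Hermitian norm such that $\Re\langle Az_q,z_q\rangle\le-a\|z_q\|^2$, for some $a>0$ independent of $q$. Let $M$ be a common multiple of the weights, and put
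$$
u(z)=\frac1{2M}\log\sum_q\|z_q\|^{2M/q}.
$$
This function is homogeneous and plurisubharmonic. Differentiating gives $\Re Zu\le-c$, where $c=a/(2\max q)$.

Choose a smooth function $\kappa\ge0$, compactly supported in the unit disc $\D$ and with integral $1$ for Lebesgue measure $d\omega$. Set
$$
u_T(z)=\int_{\D}u(e^{T\tau A}z)\,\kappa(\tau)\,d\omega(\tau).
$$
Since $A$ commutes with $\sigma_Q$, the function $u_T$ is homogeneous. It is clearly plurisubharmonic. The first estimate follows from $|u(e^{sA}z)-u(z)|\le2|s|\sup|Zu|$. The function $Zu_T$ is the same average of $Zu$, so $\Re Zu_T\le-c$. Finally
$$
(\bar ZZu)(e^{T\tau A}z)=\frac1T\frac{\po}{\po\bar\tau}\Big[(Zu)(e^{T\tau A}z)\Big],
$$
and an integration by parts gives
$$
\bar ZZu_T(z)=-\frac1T\int_{\D}(Zu)(e^{T\tau A}z)\,\frac{\po\kappa}{\po\bar\tau}\,d\omega(\tau).
$$
This proves the last estimate.
\end{proof}

\subsection{The volume between two levels}

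Assume now that $\V$ has pure dimension two. We use $d^c=\frac i2(\bar\po-\po)$, so that $dd^c=i\po\bar\po$ and $dv\wedge d^cv=i\po v\wedge\bar\po v$. The next lemma is a special case of the Lelong--Jensen formula and of Demailly's comparison theorem for Lelong numbers \cite[Ch.~III]{De}. We give a direct proof.

\begin{Lemma}\label{volume}
There is a constant $\nu$ such that, for every homogeneous plurisubharmonic function $v$ and all $a<b$,
$$
\int_{\V\cap\{a\le v\le b\}}dv\wedge d^cv\wedge dd^cv\ \le\ \nu\,(b-a).
$$
\end{Lemma}

\begin{proof}
Let $R$ be the holomorphic generator of $\sigma_Q$. Call a form \emph{horizontal} if its contractions with $R$ and $\bar R$ vanish. If $v,w$ are homogeneous, then $Rv=Rw=1/2$. Hence $dd^cv$ and $d^c(v-w)$ are horizontal. The field $R$ is tangent to $\V$ and has no zero off the origin. So every horizontal form of degree at least three vanishes on the smooth part of $\V\setminus\{0\}$. Consequently the restriction to $\V$ of
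$$
\gamma(v,w)=d^cv\wedge dd^cw
$$
is closed and does not depend on $v$.

Fix a smooth function $\theta$ on $\C^N$, equal to $0$ near the origin and to $1$ outside a compact set. Put $\nu(v,w)=\int_\V d\theta\wedge\gamma(v,w)$. We have
$$
\gamma(w,v)-\gamma(v,w)=d(d^cv\wedge d^cw).
$$
By Stokes' theorem on analytic sets \cite[Ch.~III, \S2]{De}, $\nu(v,w)$ is symmetric. Being independent of $v$, it is a constant $\nu$.

Let $F\in C_c^\infty(\R)$, and let $F_1$ be its primitive vanishing near $-\infty$. The function $F_1(v)-\theta\int F$ has compact support in $\C^N\setminus\{0\}$. Stokes' theorem gives
$$
\int_\V F(v)\,dv\wedge d^cv\wedge dd^cv=\int_\V dF_1(v)\wedge\gamma(v,v)=\nu\int_\R F .
$$
The form $dv\wedge d^cv\wedge dd^cv$ is nonnegative when $v$ is plurisubharmonic. The lemma follows by letting $F$ decrease to the characteristic function of $[a,b]$.
\end{proof}

\section{The complement of the basin}\label{complement}

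In this section $V$ is irreducible of dimension two. Using $h$, we regard $u$ and $u_T$ as functions on $B_p\setminus\{p\}$. The sets $\{u\le r\}\cup\{p\}$ are compact in $B_p$, and they form a basis of neighborhoods of $p$.

A \emph{flow box} is an open set $\Omega=\D_\epsilon\times\D\subset V^*$, with coordinates $(s,y)$ that extend to a neighborhood of the closed bidisc in $V^*$, in which $Z=\po/\po s$. Here $\D_r$ denotes the disc $\{|\cdot|<r\}$. Every point of $V^*$ is the center of a flow box. Since $Z|_{B_p}$ is complete in complex time,
$$
\Omega\setminus B_p=\D_\epsilon\times E
$$
for a closed subset $E$ of $\D$.

\begin{Proposition}\label{capacity}
If the flow box $\Omega$ meets $B_p$, then $E$ is polar.
\end{Proposition}

Fix $r<1$, and put $d\mu=i\,ds\wedge d\bar s\wedge i\,dy\wedge d\bar y$. Choose a smooth function $\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,2C]$ and to $0$ on $[3C,\infty)$. Define
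$$
w_T=\psi(u_T/T)\ \text{ on }\Omega\cap B_p,\qquad w_T=0\ \text{ on }\Omega\setminus B_p .
$$
By \eqref{three},
\begin{equation}\label{support}
w_T=1\ \text{ where } u\le CT,\qquad w_T=0\ \text{ where } u\ge4CT .
\end{equation}
In particular $w_T$ is smooth on $\Omega$ and vanishes near $\Omega\setminus B_p$. The main estimate is the following.

\begin{Lemma}\label{energy}
The integrals $\displaystyle\int_{\D_\epsilon\times\D_r}|\po_yw_T|^2\,d\mu$ remain bounded as $T\to\infty$.
\end{Lemma}

\begin{proof}
Since $p\notin\overline\Omega$, the function $u$ is bounded below on $\Omega\cap B_p$. Take $T\ge1$ so large that $u\ge-T$ there. Write $v=u_T$, so that $v\ge-2CT$ on $\Omega\cap B_p$. Put
$$
f=\max(4C-v/T,\,0),
$$
extended by zero to $\Omega$. Then $0\le f\le6C$, and $f$ vanishes outside a compact subset of $B_p$. Subscripts on $v$ and $\chi$ will denote partial derivatives, and $C_1,C_2,\dots$ will be constants independent of $T$.

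\medskip\noindent{\bf Step 1}: \emph{The transverse Laplacian.}
Let $H$ be the Levi form of $v$. By \eqref{three} we have $|v_s|\ge c$ and $H(\po_s)=v_{s\bar s}\le C/T$. The vector
$$
\xi=\po_y-\frac{v_y}{v_s}\,\po_s
$$
spans the kernel of $\po v$, and the basis $(\po_s,\xi)$ has determinant one. Hence
$$
dv\wedge d^cv\wedge dd^cv=|v_s|^2H(\xi)\,d\mu .
$$
The set $\Omega\cap B_p$ is identified with an open subset of $\V$, and $-2CT\le v\le4CT$ wherever $f>0$. Lemma \ref{volume} therefore gives
\begin{equation}\label{vol}
\int_{\Omega\cap\{f>0\}}H(\xi)\,d\mu\le\frac{6C\nu}{c^2}\,T .
\end{equation}
Since $H$ is positive semidefinite and $\po_y=\xi+(v_y/v_s)\po_s$, we also have
\begin{equation}\label{levi}
v_{y\bar y}\le2H(\xi)+\frac{2C}{c^2T}\,|v_y|^2 .
\end{equation}

\medskip\noindent{\bf Step 2}: \emph{The Dirichlet integral.}
Choose a smooth function $\chi(y)$ with values in $[0,1]$, compactly supported in $\D$ and equal to $1$ on $\D_r$. Fix an integer $m\ge2+12C^2/c^2$, and consider the finite integral
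$$
J=\int_\Omega\chi^2f^{m-1}|v_y|^2\,d\mu .
$$
For each $s$ the function $\chi^2f^mv_y$, extended by zero, is of class $C^1$ and compactly supported in $y$. The integral of its $\bar y$-derivative vanishes. This says that
\begin{equation}\label{parts}
\frac mT\,J=\int_\Omega\chi^2f^mv_{y\bar y}\,d\mu+2\int_\Omega\chi\chi_{\bar y}f^mv_y\,d\mu .
\end{equation}
By \eqref{vol}, \eqref{levi} and $f\le6C$, the first term on the right is at most
$$
C_1T+\frac{12C^2}{c^2T}\,J .
$$
The modulus of the second term is at most
$$
\frac JT+T\int_\Omega|\chi_{\bar y}|^2f^{m+1}\,d\mu\le\frac JT+C_2T .
$$
Our choice of $m$ lets us absorb both multiples of $J$ in the left side of \eqref{parts}. We obtain
$$
J\le(C_1+C_2)\,T^2 .
$$
Wherever $\psi'(v/T)\ne0$ we have $f\ge C\ge1$. Thus on $\D_\epsilon\times\D_r$
$$
|\po_yw_T|^2\le T^{-2}\sup|\psi'|^2\,\chi^2f^{m-1}|v_y|^2,
$$
and the lemma follows.
\end{proof}

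\begin{proof}[Proof of Proposition \ref{capacity}]
Choose a closed disc $\delta\subset\D\setminus E$, and let $r<1$ be any radius with $\delta\subset\D_r$. The function $u$ is bounded on $\D_\epsilon\times\delta$, because $u_s=Zu$ is bounded. Take $T_0$ large, so that in particular $u\le CT_0$ on $\D_\epsilon\times\delta$. Put $T_j=5^jT_0$ and
$$
W_n=\frac1n\sum_{j=1}^nw_{T_j}.
$$
By \eqref{support}, the functions $\po_yw_{T_j}$ are supported in the pairwise disjoint sets $\{CT_j\le u\le4CT_j\}$. Lemma \ref{energy} gives
$$
\int_{\D_\epsilon\times\D_r}|\po_yW_n|^2\,d\mu=O(1/n).
$$
By Fubini's theorem there are points $s_n\in\D_\epsilon$ such that the real functions $g_n=1-W_n(s_n,\cdot)$ have Dirichlet integrals $O(1/n)$ on $\D_r$. Each $g_n$ vanishes on $\delta$ and equals $1$ near $E$. By the Poincar\'e inequality, $g_n\to0$ in the Sobolev space $W^{1,2}(\D_r)$.

Let $K$ be a compact subset of $E\cap\D_r$. Multiply $g_n$ by a fixed cut-off function that is compactly supported in $\D_r$ and equal to $1$ near $K$. We get test functions equal to $1$ near $K$ whose Dirichlet integrals tend to zero. So $K$ has zero capacity, that is, $K$ is polar \cite{La}. Since $E$ is a countable union of such sets $K$, it is polar.
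\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{polar}]
The set $V\setminus V^*$ is a proper analytic subset of the irreducible space $V$. Hence $V^*$ is connected and dense. The set $V^*\cap\overline{B_p}$ is nonempty and closed in $V^*$. It is also open, by Proposition \ref{capacity}, because polar sets have no interior. So it equals $V^*$, and every flow box meets $B_p$. In each flow box the complement of $B_p$ is therefore $\D_\epsilon\times E$ with $E$ polar, which is a pluripolar set. The basin of a second sink would be an open set disjoint from $B_p$, which is impossible.
\end{proof}

\begin{Lemma}\label{discs}
Assume {\rm (P)}. Let $g$ be a holomorphic map from a neighborhood of $\overline\D$ to $V$. If $g(\po\D)\subset B_p$, then $g(\D)\subset B_p$.
\end{Lemma}

\begin{proof}
Let $\rho$ be the function given by (P). Choose a relatively compact open neighborhood $U\subset B_p$ of $p$ such that $a=\min_{\po U}\rho>\rho(p)$. The flow converges to $p$ uniformly on compact subsets of $B_p$. So for large $t$ the curve $\vr_t(g(\po\D))$ lies in $U\cap\{\rho<a\}$. By the maximum principle, $\rho<a$ on $\vr_t(g(\overline\D))$. This connected set meets $U$ and misses $\po U$. Hence it lies in $U\subset B_p$, and the invariance of $B_p$ finishes the proof.
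\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $V$ is Stein, there are $f_1,\dots,f_k\in\mathcal O(V)$ having $p$ as an isolated common zero, and $\sum|f_j|^2$ satisfies (P). So it suffices to assume (P).

Let $x\in V^*$, and take a flow box centered at $x$. By the proof of Theorem \ref{polar}, the set $E$ is polar. It therefore has zero length \cite{La}, and misses some circle $\{|y|=r\}$ with $0<r<1$. Lemma \ref{discs}, applied to the disc $\{0\}\times\overline{\D}_r$, shows that $x\in B_p$. Thus $V^*\subset B_p$.

Now let $x\in V\setminus V^*$. Choose an irreducible germ of curve through $x$ that is not contained in $V\setminus V^*$. Its normalization gives a holomorphic disc centered at $x$ with boundary in $V^*$. By Lemma \ref{discs} again, $x\in B_p$. Hence $B_p=V$, and the remaining assertions follow from Proposition \ref{model}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
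After multiplying $Z$ by a nonzero constant, both eigenvalues have negative real parts. The zero is then a sink, and its basin is $V$ by Theorem \ref{main}. In the proof of Proposition \ref{model} we have $n=2$ and $Y=\C^2$. So $Z$ is globally conjugate to its Poincar\'e--Dulac normal form, which is one of the two stated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{timeone}]
Suppose that $p$ is an attracting fixed point of $\vr_1$. Each $\vr_t(p)$ is fixed by $\vr_1$, and $p$ is an isolated fixed point of $\vr_1$. Hence $p$ is fixed by the flow. It is then a sink, and $B_p$ is its basin for $\vr_1$. By Theorem \ref{main} this basin is $\C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
We use the following facts \cite{Snow,HH}. The quotient $\pi:V\to V\git G$ is a surjective holomorphic map onto a Stein space with structure sheaf $(\pi_*\mathcal O_V)^G$. Each fiber contains exactly one closed orbit, which lies in the closure of every orbit of that fiber. For a maximal compact subgroup $K\subset G$ there is a closed $K$-invariant set $M\subset V$, the Kempf--Ness set, which meets every orbit closure and for which $M/K\to V\git G$ is a homeomorphism. It follows that a closed $G$-invariant set $F$ has closed image, since $\pi(F)=\pi(F\cap M)$.

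The quotient is reduced and irreducible, and $Z$ and $\vr$ descend to it. The orbit $G\cdot p$ is connected and consists of fixed points of $\vr$, among which $p$ is isolated. So $G$ fixes $p$ and preserves $B_p$.

Let $U$ be an open neighborhood of $p$ on which $\vr_t\to p$ uniformly. Every orbit in the fiber through $p$ meets $U$. Hence
$$
W=(V\git G)\setminus\pi(V\setminus G\cdot U)
$$
is an open neighborhood of $\pi(p)$, and $\pi^{-1}(W)\subset G\cdot U\subset B_p$. Since $W\subset\pi(U)$, the point $\pi(p)$ is a sink of the quotient flow.

Let $d=\dim V\git G$. Apply Theorem \ref{main} to $(V\git G)\times\C^{2-d}$, with the flow $z\mapsto e^{-t}z$ on the second factor. It shows that every point of $V\git G$ is attracted to $\pi(p)$. So for each $x\in V$ and large $t$ we have $\vr_t(x)\in\pi^{-1}(W)\subset B_p$. Thus $B_p=V$, and Proposition \ref{model} applies.
\end{proof}

\begin{Remark}\label{dicritical}
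Suppose that a $\C^*$-action on a normal Stein surface has a dicritical singularity $p$ in the sense of \cite{CMS}, so that infinitely many separatrices pass through $p$. Near $p$ the surface embeds equivariantly in a linear representation \cite{Snow}. Each separatrix lies in the subspace of positive weights or in that of negative weights. One of these subspaces contains infinitely many separatrices, and so it contains the irreducible germ $(V,p)$. Hence $p$ is a sink for the action of $e^{-t}$ or of $e^{t}$, and Theorem \ref{main} applies. On the linear span of $\V$ we have $e^{2\pi iA}=\mathrm{Id}$. There $A$ is diagonalizable with negative integer eigenvalues, so $-A$ generates a good action. This recovers \cite[Theorem 1]{CMS}.
\end{Remark}

\begin{Remark}\label{example}
Theorem \ref{polar} fails in dimension three. Let $P(x,y)=(x^2+y/2,\,x/2)$ and $g=P\circ P$. This is an automorphism of $\C^2$ with $Dg(0)=\frac14\mathrm{Id}$. The basin $\mathcal B$ of the origin admits a biholomorphism $\Psi:\mathcal B\to\C^2$ with $\Psi\circ g=\Psi/4$ \cite{RR}. It misses the open set $\{|x|>\max(2,|y|)\}$, whose points escape to infinity.

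Let $V'$ be the quotient of $\C\times\C^2$ by $(\tau+1,w)\sim(\tau,g(w))$, with the complete vector field $Z=(1+i)\po_\tau$. The functions $z=e^{2\pi i\tau}$ and $\zeta=4^{-\tau}\Psi(w)$ identify the image of $\C\times\mathcal B$ with $\C^*\times\C^2$. In these coordinates $Z$ is linear and diagonal, with eigenvalues $2\pi(-1+i)$ and $-(1+i)\log4$, the latter twice. Glue $\C^3$ to $V'$ along $\C^*\times\C^2$. The result is a connected complex manifold $V$. It is Hausdorff, because $z$ is continuous on $V$ and each fiber of $z$ lies in one of the two open pieces. The field $Z$ extends to a complete vector field on $V$ with a sink at $0\in\C^3$. The basin is $\C^3$, and its complement has interior points.

We do not claim that $V$ is Stein. Bundles such as $V'\to\C^*$ are the classical source of non-Stein bundles with Stein base and fiber \cite{De2}. The example shows only that a proof of Theorem \ref{main} in higher dimension would have to use the Stein property for more than removing a pluripolar set.
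\end{Remark}

\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold, \emph{Geometrical methods in the theory of ordinary differential equations}, Springer, 1988.

\bibitem{BF} G. T. Buzzard and J. E. Forn{\ae}ss, \emph{Complete holomorphic vector fields and time-1 maps}, Indiana Univ. Math. J. 44 (1995), 1175--1182.

\bibitem{CMS} C. Camacho, H. Movasati and B. Sc\'ardua, \emph{$\C^*$-actions on Stein analytic spaces with isolated singularities}, arXiv:0709.0547. See also \emph{The moduli of quasi-homogeneous Stein surface singularities}, J. Geom. Anal. 19 (2009), 244--260.

\bibitem{CS} C. Camacho and B. Sc\'ardua, \emph{Dicritical holomorphic flows on Stein manifolds}, Arch. Math. 89 (2007), 339--349.

\bibitem{CG} S. Chatterjee and S. Gorai, \emph{Flow invariant Runge domains and global linearization of holomorphic vector fields}, arXiv:2606.29840.

\bibitem{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

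\bibitem{De2} J.-P. Demailly, \emph{Un exemple de fibr\'e holomorphe non de Stein \`a fibre $\C^2$ ayant pour base le disque ou le plan}, Invent. Math. 48 (1978), 293--302.

\bibitem{FR} C. Favre and M. Ruggiero, \emph{Normal surface singularities admitting contracting automorphisms}, Ann. Fac. Sci. Toulouse Math. 23 (2014), 797--828.

\bibitem{GR} H. Grauert and R. Remmert, \emph{Theory of Stein spaces}, Springer, 1979.

\bibitem{Gu} A. Guillot, \emph{Vector fields, separatrices and Kato surfaces}, Ann. Inst. Fourier 64 (2014), 1331--1361.

\bibitem{HH} P. Heinzner and A. Huckleberry, \emph{Analytic Hilbert quotients}, in Several Complex Variables, MSRI Publ. 37, 1999, 309--349.

\bibitem{ISY} T. Ito, B. Sc\'ardua and Y. Yamagishi, \emph{On holomorphic flows on Stein surfaces: transversality, dicriticalness and stability}, arXiv:1407.4553.

\bibitem{La} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

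\bibitem{LS} V. Le\'on and B. Sc\'ardua, \emph{On holomorphic $\C^*$-actions}, arXiv:2408.09625.

\bibitem{Mo} K. Morvan, \emph{Singularities admitting contracting automorphisms}, arXiv:2412.11583.

\bibitem{RR} J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. 310 (1988), 47--86.

\bibitem{Snow} D. M. Snow, \emph{Reductive group actions on Stein spaces}, Math. Ann. 259 (1982), 79--97.

\bibitem{Su} M. Suzuki, \emph{Sur les op\'erations holomorphes du groupe additif complexe sur l'espace de deux variables complexes}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 517--546.

\end{thebibliography}
\end{document}
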